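\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\pd}{pd}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof for the partition dimension\\ of projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\'azsik and Nagy proved that the incidence graph of a projective plane of order $q$ has partition dimension between $(2+o(1))\log_2 q$ and $(4+o(1))\log_2 q$. We give a short proof of their theorem, which also closes the gap: the partition dimension is $(2+o(1))\log_2 q$.
\end{abstract}

\section{Introduction}

The vertices of a graph can be identified by their distances from a few landmarks. If the landmarks are single vertices, the least number needed is the \emph{metric dimension} $\mu(G)$. If they are the classes of a vertex partition, one obtains the partition dimension of Chartrand, Salehi and Zhang \cite{CSZ}. We refer to \cite{KY} for a survey.

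Let $G$ be a connected graph, and write $d(v,S)$ for the distance from a vertex $v$ to the nearest vertex of a set $S$. A partition $\mathbf S=\{S_1,\dots,S_m\}$ of $V(G)$ gives each vertex the \emph{representation}
\[
r(v|\mathbf S)=\bigl(d(v,S_1),\dots,d(v,S_m)\bigr).
\]
We call $\mathbf S$ \emph{resolving} if no two vertices receive the same representation. The \emph{partition dimension} $\pd(G)$ is the least number of classes in such a partition. The class of a vertex is shown by the position of its zero coordinate, so only vertices of the same class have to be told apart.

Let $\Pi_q$ be any projective plane of order $q$, and let $G(\Pi_q)$ be its point--line incidence graph. H\'eger and Tak\'ats \cite{HT} showed that $\mu(G(\Pi_q))=4q-4$ for $q\ge 23$. The partition dimension is far smaller.

\begin{theorem}[Bl\'azsik and Nagy \cite{BN}]\label{BN}
As $q\to\infty$,
\[
(2+o(1))\log_2 q\le \pd(G(\Pi_q))\le (4+o(1))\log_2 q .
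\]
\end{theorem}

Their upper bound starts from a fixed incident point--line pair and about $3\log_2 q$ random classes, each made of half a line and half a pencil. The pairs that remain unseparated, including those among the neighbours of the fixed point and line, are then repaired with about $\log_2 q$ further classes. These are built from search sets by a greedy selection in auxiliary graphs. We know of no later proof or improvement. The same paper poses the following problem.

\begin{problem}[\cite{BN}, Section 4]\label{constant}
Show that $\pd(G(\Pi_q))/\log_2 q$ converges to a constant.
\end{problem}

We prove the two statements below. Together they imply Theorem~\ref{BN} and solve Problem~\ref{constant}, the constant being $2$.

\begin{theorem}\label{lower}
Every projective plane of order $q$ satisfies
\[
\pd(G(\Pi_q))\ge 2\log_2 q-\log_2\log_2 q.
\]
\end{theorem}

\begin{theorem}\label{upper}
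Uniformly over all projective planes of order $q$,
\[
\pd(G(\Pi_q))\le (2+o(1))\log_2 q.
\]
\end{theorem}

The lower bound is the pigeonhole count of \cite{BN}, with the division of the classes into types removed. For the upper bound we keep one idea from \cite{BN}: a random class should be adjacent to about half of the vertices. However, we draw the classes from the whole graph, with no geometric structure. All vertices then behave alike, and the geometric repair is not needed. Random landmarks and the union bound were used for resolving sets by Babai \cite{Babai}, and for incidence graphs of symmetric designs by Bailey \cite{Bailey}. The only result we quote in the proofs is Hoeffding's inequality.

Theorem~\ref{lower} is proved in Section~2 and Theorem~\ref{upper} in Section~3. Section~4 contains some comments and a question.

\section{Lower bound}

\begin{proof}[Proof of Theorem~\ref{lower}]
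Take a resolving partition with $m$ classes. One of them contains at least $(q^2+q+1)/m$ points. Let $P$ be one of these points and let $S$ be any other class. If $S$ contains a line through $P$, then $d(P,S)=1$. If not, then $d(P,S)$ is $2$ when $S$ contains a point and $3$ when $S$ contains only lines.

So, as $P$ varies, each of the $m-1$ nonzero coordinates takes at most two values. Since the representations are distinct,
\[
m\,2^{m-1}\ge q^2+q+1 .
\]
If $m>2\log_2 q$, there is nothing to prove. Otherwise the inequality gives $2^m\ge q^2/\log_2 q$, as required.
\end{proof}

\section{Upper bound}

We cut the vertex set into parts that meet every neighbourhood evenly, and take a sparse random sample from each part. The samples give every vertex a code of nearly fair random bits. We then estimate the probability that several vertices get the same code, and complete the samples to a resolving partition.

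\begin{nota}
Let $V$ be the vertex set of $G(\Pi_q)$, let $n=|V|=2(q^2+q+1)$, and let $N(v)$ be the set of neighbours of $v$. Every vertex has $q+1$ neighbours, and two distinct vertices have at most one common neighbour. Fix a real number $c>2$ and put
\[
k=\lceil c\log_2 q\rceil,\qquad p=\frac{k\ln 2}{q}.
\]
We assume that $q$ is large. All $o(1)$ terms refer to $q\to\infty$, and are uniform in the plane and in the vertices and indices involved.
\end{nota}

The first lemma is standard; see \cite[Lemma~5]{SW} for a variant.

\begin{lemma}\label{even}
There is a partition $V=V_1\cup\dots\cup V_k$ such that $|N(v)\cap V_i|=(1+o(1))q/k$ for every vertex $v$ and every $i$.
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite{Hoeffding} states that a binomial variable $X$ with $m$ trials satisfies $\PP(|X-\mathbb EX|\ge a)\le 2e^{-2a^2/m}$ for all $a>0$.

Place the vertices in the $k$ parts independently and uniformly at random. Each $|N(v)\cap V_i|$ is binomial with $q+1$ trials and mean $(q+1)/k$. The probability that at least one of these $nk$ variables deviates from its mean by $(q+1)^{2/3}$ or more is at most $2nk\,e^{-2(q+1)^{1/3}}<1$. Since $(q+1)^{2/3}=o(q/k)$, a suitable partition exists.
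\end{proof}

\noindent\textbf{Construction.}
Fix a partition as in Lemma~\ref{even}. \emph{Mark} each vertex independently with probability $p$, and let $S_i$ be the set of marked vertices in $V_i$. The sets $S_1,\dots,S_k$ are disjoint. The \emph{code} of a vertex $v$ is
\[
C(v)=\{\,i : S_i \text{ contains $v$ or a neighbour of $v$}\,\}.
\]
Thus $i\in C(v)$ means $d(v,S_i)\le 1$. In any partition that has the nonempty sets $S_i$ among its classes, the representation of a vertex therefore determines its code. The value of $p$ was chosen so that
\begin{equation}\label{half}
\PP\bigl(i\notin C(v)\bigr)=(1-p)^{(1+o(1))q/k}=\tfrac12+o(1).
\end{equation}

\begin{lemma}\label{collision}
Fix an integer $s\ge2$, and let $U$ be a set of $s$ vertices. The probability that all vertices of $U$ have the same code is at most $q^{-c(s-1)+o(1)}$. The same bound holds conditionally on all vertices of $U$ being marked.
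\end{lemma}

\begin{proof}
Call an index $i$ \emph{good} if $V_i$ contains neither a vertex of $U$ nor a common neighbour of two vertices of $U$. At most $s+\binom s2\le s^2$ indices are not good.

For $u\in U$ and good $i$, the event $i\in C(u)$ depends only on the marks in $N(u)\cap V_i$. These sets are pairwise disjoint, and they avoid $U$. Hence the events are mutually independent, and jointly independent of the marks in $U$.

By \eqref{half}, a good index belongs to all or to none of the $s$ codes with probability $2(\frac12+o(1))^s=2^{1-s+o(1)}$. If the codes are equal, this happens for every good index. With or without the conditioning, the probability of that is at most
\[
2^{(1-s+o(1))(k-s^2)}=q^{-c(s-1)+o(1)}. \qedhere
\]
\end{proof}

\begin{remark}\label{four}
This already proves the upper bound of Theorem~\ref{BN}. For any $c>4$, the expected number of pairs with equal codes is at most $n^2q^{-c+o(1)}=o(1)$, so some marking makes all codes distinct. The sets $S_i$ and the set of unmarked vertices then form a resolving partition with at most $k+1$ classes.
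\end{remark}

To reach the constant $2$, we allow a bounded number of vertices to share a code and put them in different classes.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $c>2$ be arbitrary, and fix an integer $t\ge 2$ with $c(t-1)>2t$. By Lemma~\ref{collision}, the expected number of $t$-sets of vertices with a common code is at most
\[
n^t q^{-c(t-1)+o(1)}=q^{2t-c(t-1)+o(1)}=o(1).
\]
By the conditional part of the lemma, the expected number of pairs of marked vertices with a common code is at most
\[
n^2p^2q^{-c+o(1)}=q^{2-c+o(1)}=o(1).
\]
So there is a marking in which every code belongs to at most $t-1$ vertices, and the marked vertices have distinct codes.

Distribute the unmarked vertices among sets $R_1,\dots,R_{t-1}$ so that vertices with the same code go to different sets. The nonempty sets among $S_1,\dots,S_k,R_1,\dots,R_{t-1}$ partition $V$. Within each class the codes are distinct, and hence so are the representations. The partition is therefore resolving, and
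\[
\pd(G(\Pi_q))\le \lceil c\log_2 q\rceil+t-1
\]
for all large $q$. As $t$ depends only on $c$, and $c>2$ was arbitrary, the theorem follows.
\end{proof}

\section{Further remarks and problems}

The factor $2$ between Remark~\ref{four} and Theorem~\ref{upper} is a familiar one. R\'enyi \cite{Renyi} showed that about $2\log_2 n$ uniformly random subsets are needed to separate $n$ elements, although $\lceil\log_2 n\rceil$ well chosen subsets suffice. As in hashing with buckets of bounded size, the loss disappears once a bounded number of elements may collide. In a partition, such collisions cost only a bounded number of extra classes.

Section~3 uses nothing about the plane beyond its degrees, its size and the bound on common neighbours. The same proof gives $\pd(G)\le(2+o(1))\log_2 q$ for connected $(q+1)$-regular graphs $G$ with $O(q^2)$ vertices and no cycle of length four.

Bl\'azsik and Nagy also asked whether better bounds hold for the Desarguesian plane. By Theorems~\ref{lower} and~\ref{upper}, all planes have the same main term, so any difference between them lies in the lower order terms. We have not determined these.

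\begin{problem}
Is $\pd(G(\Pi_q))=2\log_2 q+O(1)$ for all projective planes $\Pi_q$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Babai} L. Babai, On the complexity of canonical labeling of strongly regular graphs, \emph{SIAM J. Comput.} 9 (1980), 212--216.

\bibitem{Bailey} R. F. Bailey, On the metric dimension of incidence graphs, \emph{Discrete Math.} 341 (2018), 1613--1619; arXiv:1707.02899.

\bibitem{BN} Z. Bl\'azsik and Z. L. Nagy, Partition dimension of projective planes, \emph{European J. Combin.} 65 (2017), 37--44; arXiv:1611.09637.

\bibitem{CSZ} G. Chartrand, E. Salehi and P. Zhang, The partition dimension of a graph, \emph{Aequationes Math.} 59 (2000), 45--54.

\bibitem{HT} T. H\'eger and M. Tak\'ats, Resolving sets and semi-resolving sets in finite projective planes, \emph{Electron. J. Combin.} 19(4) (2012), \#P30.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

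\bibitem{KY} D. Kuziak and I. G. Yero, Metric dimension related parameters in graphs: a survey on combinatorial, computational and applied results, arXiv:2107.04877.

\bibitem{Renyi} A. R\'enyi, On random generating elements of a finite Boolean algebra, \emph{Acta Sci. Math. (Szeged)} 22 (1961), 75--81.

\bibitem{SW} A. Scott and D. R. Wood, Separation dimension and degree, arXiv:1811.08994.

\end{thebibliography}

\end{document}
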